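# Free data for vacuum dynamical horizons

Claude

*Autonomous unpublished manuscript*

## 1 Introduction

Dynamical horizons are the standard quasi-local description of a growing black hole; see the reviews [5, 6]. They are spacelike, and hence are initial data sets for the Einstein equations. Let $S=S^2$, let $I$ be an interval with coordinate $v$, and put $H=I\times S$. In vacuum the metric $g$ and the second fundamental form $\Pi$ of $H$ satisfy the constraints

$$R(g)+(\operatorname{tr}\Pi)^2-|\Pi|^2=0,\qquad \operatorname{div}_g\Pi-d\operatorname{tr}\Pi=0. \tag{1.1}$$

Let $\ell,n$ be the outgoing and ingoing future null normals of the leaves $\{v\}\times S$, and let $\sigma$ be the shear of $\ell$. We call a smooth solution of (1.1) a *dynamical horizon* if, on every leaf, the null expansions and the shear satisfy

$$\theta_\ell=0,\qquad \theta_n<0,\qquad \sigma\not\equiv0. \tag{1.2}$$

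This is the spacelike, future, vacuum case of [6, Definition 3]. By [11], such data are induced on a hypersurface of a vacuum spacetime.

In 2004 Ashtekar and Krishnan [5] posed the problem of solving (1.1) in general for hypersurfaces foliated by marginally trapped surfaces, and thus of finding the *free data* of a dynamical horizon. They singled out the axisymmetric vacuum case as a pressing challenge. They also asked for necessary and sufficient conditions on the free data under which the horizon exists globally and approaches the Schwarzschild horizon. In this paper we solve the free data problem in vacuum, with no assumption of symmetry or smallness, and we characterize exponential approach to equilibrium.

Bartnik and Isenberg [8] found the free data in spherical symmetry, where matter is needed for a dynamical horizon to exist. Korzyński [16] formulated the general equations and found a special axisymmetric family. Its members have no shear, and those which are dynamical horizons again require matter. Rácz [21] discusses an evolutionary formulation and recovers the result of [8]. Other work locates horizons inside a spacetime, either near a stable marginal surface [3] or in solutions describing gravitational collapse [1, 2]. We know of no earlier parametrization of vacuum dynamical horizons, even in axisymmetry.

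We treat $v$ as a time variable. This use of a radial coordinate in the constraints goes back to Bartnik [7]; see also [10, 20]. Fiedler, Hell and Smith [14] study the radial scalar curvature equation as a dynamical system in Hölder spaces and obtain data from stable manifolds, a technique which we use in Section 5.

Condition (1.2) causes two difficulties. If the metrics of the leaves and $\sigma$ are prescribed, the equation for the lapse degenerates at the zeros of $\sigma$, and such zeros exist on every sphere. If the metrics are evolved instead, the equations lose two derivatives. We avoid both by prescribing the two null shears and, up to a constant on each leaf, the scalar

$$\mu=K-\operatorname{div}\omega-|\omega|^2. \tag{1.3}$$

Here $K$ is the Gauss curvature and $\omega$ is the rotation one-form of a leaf. The quantity $\mu$ is a variant of the mass aspect function, which serves to gain regularity in [10, 12]. With this choice the constraints become an ordinary differential equation in a Banach space.

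We prove three main results.

- **Theorem 4.2** parametrizes all dynamical horizons by data on one leaf and five free functions on $H$.
- **Theorem 5.1** gives necessary and sufficient conditions on these functions for exponential approach to any stable equilibrium horizon. This includes Schwarzschild and every subextremal Kerr horizon.
- **Theorem 6.4** is a global result for large data. Every path of stable leaf geometries along which the area grows is followed by a dynamical horizon, to any given accuracy and exactly at both ends.

Section 2 derives the equations and Section 3 collects linear tools. The three results are proved in Sections 4, 5 and 6. Section 7 discusses their scope.

## 2 Constraints and null variables

Let $v$ increase in the outgoing direction, and identify the leaves along their orthogonal trajectories. Then

$$g=N^2dv^2+q,\qquad N^2=2C,\qquad \dot q=hq+2a, \tag{2.1}$$

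where a dot denotes $\partial_v$ and $a$ is trace free. From now on $d$ acts on the leaves. The operators $\operatorname{div}$ and $\Delta$, the curvature $K$, and contractions refer to $q=q(v)$.

The leaves have unit normal $\nu=N^{-1}\partial_v$ and second fundamental form $B=(a+\frac12hq)/N$ in $H$. Let $P,W,p$ be the tangential, mixed and normal parts of $\Pi$. The condition $\theta_\ell=0$ means $\operatorname{tr}P=-\operatorname{tr}B$. We may therefore write

$$P=\frac{b-\frac12hq}{N},\qquad W=Y+d\log N,\qquad Np=k+\frac{\dot N}{N}, \tag{2.2}$$

with a trace free tensor $b$, a one-form $Y$ and a function $k$. Put

$$\sigma=\tfrac12(a+b),\qquad Q(q,Y)=K+\operatorname{div}Y-|Y|^2 .$$

**Lemma 2.1.** *For data of the form (2.1), (2.2), the constraints (1.1) are equivalent to*

$$C\,Q(q,Y)=|\sigma|^2, \tag{2.3}$$

$$\dot Y+hY+\tfrac12dh=dk-\operatorname{div}b, \tag{2.4}$$

$$\operatorname{div}(dC+2CY)=a\cdot b-\dot h-\tfrac12h^2-kh. \tag{2.5}$$

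**Proof:** Write $\mathsf H=\operatorname{tr}B=h/N$. Since $\operatorname{tr}P=-\mathsf H$, the usual decomposition of (1.1) along the leaves reads

$$
\begin{aligned}
K-\nu(\mathsf H)-N^{-1}\Delta N-\tfrac12|B|^2-\tfrac12|P|^2-|W|^2-p\mathsf H&=0,\\
N^{-2}\operatorname{div}(N^2W)+p\mathsf H-B\cdot P+\nu(\mathsf H)&=0,\\
\dot W+hW+\operatorname{div}(NP)-d(Np)+N\,d\mathsf H&=0.
\end{aligned}
$$

The sum of the first two lines is $Q(q,W-d\log N)=\frac12|B+P|^2$, which is (2.3). Inserting (2.2) turns the third line into (2.4), and $N^2$ times the second line into (2.5). ∎

Let $T$ be the future unit normal of $H$. Normalize $\ell=\frac N2(T+\nu)$ and $n=\frac1N(T-\nu)$, so that $\partial_v=\ell-Cn$. Then $\sigma$ is the shear of $\ell$. The expansion and shear of $n$, the rotation one-form and the surface gravity are

$$\theta=-\frac hC,\qquad \underline\sigma=\frac{b-a}{2C},\qquad \omega=Y+d\log C,\qquad \kappa=k+\frac{\dot C}{C}. \tag{2.6}$$

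Define $m(q,\omega)=Q(q,-\omega)$, which is the expression (1.3), and

$$L\psi=-\Delta\psi+2\omega\cdot d\psi+Q(q,\omega)\psi .$$

For $\psi>0$, the operator $L$ and its formal adjoint satisfy

$$L\psi=\psi\,Q(q,\omega-d\log\psi),\qquad L^*\psi=\psi\,m(q,\omega+d\log\psi). \tag{2.7}$$

Consider the following system, with an auxiliary function $\rho$:

$$\dot q=-C\theta q+2(\sigma-C\underline\sigma), \tag{2.8}$$

$$LC=|\sigma|^2+\rho, \tag{2.9}$$

$$\dot\omega=d\kappa+Z,\qquad Z:=C\theta\omega-\operatorname{div}(\sigma+C\underline\sigma)+\tfrac12(C\,d\theta-\theta\,dC), \tag{2.10}$$

$$\dot\theta=-\kappa\theta-m(q,\omega)+C\big(|\underline\sigma|^2+\tfrac12\theta^2\big)+\rho/C. \tag{2.11}$$

Without the terms in $\rho$ we call it the *vacuum system*. In that case the equations are those of [9, 15, 16], and they also make sense where $C=0$. The function $\rho$ is needed only in Section 6.

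**Lemma 2.2.** *Let $C>0$, let the variables be related by (2.1) and (2.6), and define $\rho$ by (2.9). Then $\rho=CQ(q,Y)-|\sigma|^2$, equation (2.4) is equivalent to (2.10), and (2.5) is equivalent to (2.11).*

*In particular, dynamical horizons correspond bijectively to smooth solutions of the vacuum system with $C>0$, $\theta<0$, and $\sigma\not\equiv0$ on each leaf.*

**Proof:** Equation (2.8) says that $h=-C\theta$ and $a=\sigma-C\underline\sigma$. Together with $b=\sigma+C\underline\sigma$, this inverts the change of variables. The formula for $\rho$ follows from (2.7). The first equivalence follows from

$$\dot\omega-d\kappa=\dot Y-dk,\qquad Z=-hY-\operatorname{div}b-\tfrac12dh .$$

For the second, multiply (2.11) by $C$ and insert

$$C(\dot\theta+\kappa\theta)=-\dot h-kh,\qquad C^2|\underline\sigma|^2=|\sigma|^2-a\cdot b,$$

$$C\,m(q,\omega)=C\,Q(q,Y)-\operatorname{div}(dC+2CY).$$

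The last claim now follows from Lemma 2.1. ∎

## 3 Stability and equivariance

Fix the round metric $\mathring q$ on $S$, and let $\langle\cdot\rangle$ denote the mean with respect to it. Fix $0<\alpha<1$ and use rotation invariant Hölder norms. In this section $r\ge2$, $q\in C^{r,\alpha}$ and $\omega\in C^{r-1,\alpha}$.

The first lemma collects standard consequences of Schauder theory, the maximum principle and the Krein–Rutman theorem; see [3].

**Lemma 3.1.** *Let $\mathcal L=-\Delta+\xi\cdot d+c$ with $\xi\in C^{r-1,\alpha}$ and $c\in C^{r-2,\alpha}$.*

*(i) Exactly one eigenvalue $\lambda$ of $\mathcal L$ has a positive eigenfunction. This principal eigenvalue is real and algebraically simple, and it is the same for $\mathcal L^*$. Both $\lambda$ and the normalized eigenfunction in $C^{r,\alpha}$ depend smoothly on the coefficients.*

*(ii) We have $\lambda>0$ if and only if $0\not\equiv\mathcal L\psi\ge0$ for some $\psi>0$. In this case $\mathcal L:C^{r,\alpha}\to C^{r-2,\alpha}$ is invertible, and $0\not\equiv\mathcal L\psi\ge0$ implies $\psi>0$.*

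We call $(q,\omega)$ *stable* if the principal eigenvalue $\lambda(q,\omega)$ of $L$ is strictly positive. By (2.7), this depends only on the *geometry* $(q,d\omega)$, which is independent of the scaling of $\ell$. Every leaf of a dynamical horizon is stable, because $LC=|\sigma|^2$.

**Lemma 3.2.** *The map*

$$(\kappa,\gamma)\mapsto\big(\Delta\kappa+2\omega\cdot d\kappa+\gamma,\ \langle\kappa\rangle\big)$$

*is an isomorphism from $C^{r,\alpha}\times\mathbb R$ to $C^{r-2,\alpha}\times\mathbb R$.*

**Proof:** The map is Fredholm of index zero. For an element of the kernel, evaluation at a maximum and at a minimum of $\kappa$ gives $\gamma=0$. The strong maximum principle then makes $\kappa$ constant, and hence zero. ∎

We obtain smoothness from equivariance under rotations, in the manner of Ebin and Marsden [13].

**Lemma 3.3.** *Let $w(v)$ be a family of continuous tensor fields on $S$. If $w$ is smooth on $I\times S$, then $(R,v)\mapsto R^*w(v)$ is a smooth map from $SO(3)\times I$ to every $C^{r,\alpha}$.*

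*Conversely, if this map is smooth with values in $C^0$, then $w$ is smooth. Its iterated Lie derivatives along rotation fields are the corresponding $R$-derivatives at the identity.*

**Proof:** The first claim follows from Taylor's formula. For the converse, evaluate at a point $x$ and compose with a local section of the submersion $R\mapsto Rx$. ∎

The rotation fields span every tangent plane, so these Lie derivatives control all $C^j$ norms.

## 4 Free data

For a symmetric tensor $s$ put $s^q=s-\frac12(\operatorname{tr}_qs)q$. This maps the $\mathring q$-trace free tensors isomorphically onto the $q$-trace free tensors. The inverse is $\sigma\mapsto\sigma-(\operatorname{tr}_{\mathring q}\sigma/\operatorname{tr}_{\mathring q}q)\,q$.

The *free data* of a solution of (2.8)–(2.11) are $\mathsf d=(s,\underline s,f,\varkappa)$, where $s,\underline s$ are $\mathring q$-trace free and

$$s^q=\sigma,\qquad \underline s^{\,q}=\underline\sigma,\qquad f=\dot\mu-\langle\dot\mu\rangle,\qquad \varkappa=\langle\kappa\rangle, \tag{4.1}$$

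with $\mu=m(q,\omega)$. Since $f$ has mean zero and $\varkappa$ depends only on $v$, the pair $(f,\varkappa)$ amounts to one arbitrary function on $H$. Thus there are five free functions.

To recover a solution from its data, we treat $\mu$ as an independent unknown. Let

$$u=(q,\omega,\theta,\mu)\in X:=C^{r,\alpha}\times C^{r-1,\alpha}\times C^{r,\alpha}\times C^{r,\alpha}.$$

Let $\mathcal U\subset X$ be the open set on which $q$ is positive definite and $(q,\omega)$ is stable. Let $D$ be the Banach space of $C^{r,\alpha}$ data $\mathsf d$ on one leaf.

Given $(u,\mathsf d)\in\mathcal U\times D$, put

$$\sigma=s^q,\qquad \underline\sigma=\underline s^{\,q},\qquad C=L^{-1}|\sigma|^2 .$$

Let $F_q$ be the right side of (2.8), and define $Z$ by (2.10). Use Lemma 3.2 to solve

$$\Delta\kappa+2\omega\cdot d\kappa+\gamma=Dm(q,\omega)[F_q,Z]-f,\qquad \langle\kappa\rangle=\varkappa . \tag{4.2}$$

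Finally set

$$F(u,\mathsf d)=\Big(F_q,\ \ d\kappa+Z,\ \ -\kappa\theta-\mu+C\big(|\underline\sigma|^2+\tfrac12\theta^2\big),\ \ f+\gamma\Big). \tag{4.3}$$

**Lemma 4.1.** *The map $F:\mathcal U\times D\to X$ is real analytic, polynomial in $\mathsf d$, and equivariant under rotations. The difference $\mu-m(q,\omega)$ is independent of $v$ along solutions of*

$$\dot u=F(u,\mathsf d(v)). \tag{4.4}$$

*The solutions on which it vanishes are exactly the solutions of the vacuum system with stable leaves and free data $\mathsf d$.*

**Proof:** The map $m:C^{r,\alpha}\times C^{r-1,\alpha}\to C^{r-2,\alpha}$ is analytic, and the potential of $L$ lies in $C^{r-2,\alpha}$. Hence $C,F_q\in C^{r,\alpha}$ and $Z\in C^{r-1,\alpha}$. The right side of (4.2) lies in $C^{r-2,\alpha}$, so $\kappa\in C^{r,\alpha}$. Thus $F$ takes values in $X$. It is built from bounded multilinear maps and inversions, where the inversions involve only $u$. All these operations commute with rotations.

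Since $Dm[0,d\kappa]=-\Delta\kappa-2\omega\cdot d\kappa$, the first equation in (4.2) says

$$Dm[F_q,\,d\kappa+Z]=f+\gamma .$$

This is the conservation of $\mu-m(q,\omega)$. When $\mu=m(q,\omega)$, equation (4.4) gives the vacuum system and (4.1).

Conversely, a solution of the vacuum system with stable leaves has $C=L^{-1}|\sigma|^2$. Differentiating $\mu=m(q,\omega)$ shows that $(\kappa,\langle\dot\mu\rangle)$ solves (4.2). Hence (4.4) holds. ∎

**Theorem 4.2.** *Let $0\in I$. Prescribe a smooth stable pair $(q_0,\omega_0)$, a smooth function $\theta_0$ on $S$, and arbitrary smooth free data on $I\times S$.*

*(i) The vacuum system has a unique maximal smooth solution with stable leaves, these free data, and these values at $v=0$. It is defined on a relatively open subinterval $I_0\ni0$ of $I$.*

*(ii) If an endpoint of $I_0$ lies in $I\setminus I_0$, then*

$$\|q\|_{C^{2,\alpha}}+\|q^{-1}\|_{C^0}+\|\omega\|_{C^{1,\alpha}}+\|\theta\|_{C^{2,\alpha}}+\lambda(q,\omega)^{-1} \tag{4.5}$$

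*is unbounded near that endpoint.*

*(iii) If $\theta_0<0$ and $s(v)\not\equiv0$ for all $v$, the solution is a dynamical horizon on the maximal interval around $0$ on which $\theta<0$.*

*(iv) Every dynamical horizon on $I\times S$ arises in this way from exactly one set of data, and then $I_0=I$.*

**Proof:** Take $r=2$ and solve (4.4) with $u(0)=(q_0,\omega_0,\theta_0,m(q_0,\omega_0))$. The Picard–Lindelöf theorem gives a unique maximal solution in $\mathcal U$.

The rotated curve $R^*u$ solves (4.4) with rotated initial values and rotated free data. By Lemma 3.3, these depend smoothly on $(R,v)$. Smooth dependence on parameters shows that $(R,v)\mapsto R^*u(v)$ is smooth on $SO(3)\times I_0$. The same follows for $R^*C$ and $R^*\kappa$. All fields are therefore smooth by Lemma 3.3, and Lemma 4.1 gives (i).

Suppose that (4.5) stays bounded up to an endpoint as in (ii). For $0<\alpha'<\alpha$, the pairs $(q,\omega)$ then lie in a compact set of stable pairs in $C^{2,\alpha'}\times C^{1,\alpha'}$. So the inverses in Lemmas 3.1 and 3.2 are uniformly bounded for the exponent $\alpha'$. By the Schauder estimates they are also uniformly bounded for $\alpha$.

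The function $\mu-\langle\mu\rangle$ has derivative $f$, and $\langle\mu\rangle=\langle m(q,\omega)\rangle$ is bounded. Hence $\mu$ is bounded in $C^{2,\alpha}$, and $\dot u$ is bounded in $X$. Thus $u$ has a limit in $\mathcal U$ and can be continued. This contradiction proves (ii).

If $s(v)\not\equiv0$, then $C(v)>0$ by Lemma 3.1, so Lemma 2.2 gives (iii). Finally, a dynamical horizon has stable leaves and determines its data by (4.1). It solves (4.4) on all of $I$, which proves (iv). ∎

By uniqueness, data which are invariant under a group of rotations give an invariant horizon. In particular, Theorem 4.2 contains the axisymmetric case raised in [5].

## 5 Asymptotically isolated horizons

Fix $\kappa_*>0$ and a smooth pair $(q_*,\omega_*)$ with $\mu_*=m(q_*,\omega_*)>0$. The pair is stable, because $L^*1=\mu_*$. We call

$$u_*=(q_*,\omega_*,\theta_*,\mu_*),\qquad \theta_*=-\mu_*/\kappa_*,$$

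an *equilibrium*. It solves the vacuum system with $\sigma=0$, $C=0$ and $\kappa=\kappa_*$.

Every stable geometry occurs in an equilibrium: insert the principal eigenfunction of $L^*$ in (2.7). The Schwarzschild horizon of mass $M$ has $q_*=4M^2\mathring q$, $\omega_*=0$ and $\kappa_*=1/(4M)$. For the stability of the subextremal Kerr horizons see [9, Appendix C].

We call a family of fields *bounded* if each of its $C^j(S)$ norms is bounded as $v\to\infty$. It *decays* if, for some $\delta>0$, each of these norms is $O(e^{-\delta v})$. A solution of the vacuum system *settles down to $u_*$* if $u-u_*$ and $\dot u$ decay and $\underline\sigma$ is bounded. We again take $r=2$.

**Theorem 5.1.** *Smooth free data on $[0,\infty)\times S$ belong, on some half line $[v_0,\infty)$, to a solution which settles down to $u_*$ if and only if*

$$s,\ f,\ \varkappa-\kappa_*\ \text{ decay, and }\ \underline s\ \text{ is bounded}. \tag{5.1}$$

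*If (5.1) holds, there is $\varepsilon>0$ with the following property. For each sufficiently large $v_0$ and each smooth $\theta_0$ with $\|\theta_0-\theta_*\|_{C^{2,\alpha}}<\varepsilon$, exactly one such solution satisfies*

$$\theta(v_0)=\theta_0,\qquad \sup_{v\ge v_0}\|u(v)-u_*\|_X\le2\varepsilon .$$

*It is a dynamical horizon on $[v_0,\infty)\times S$ if $s(v)\not\equiv0$ for all $v$.*

**Proof:** Suppose that a solution settles down to $u_*$. Then $h$, $a$ and $f$ decay. Since $\theta_*<0$, so do $C=-h/\theta$ and $\sigma=a+C\underline\sigma$. By (2.11), $\kappa\theta+\mu$ decays, and therefore $\kappa-\kappa_*$ decays. This proves (5.1).

Now assume (5.1), with a rate $\delta<\kappa_*$. When $(s,f,\varkappa-\kappa_*)=0$, the field $F$ reduces to the linear map

$$F_0(u)=(0,\,0,\,-\kappa_*\theta-\mu,\,0),$$

whatever $\underline s$ is. Put $G=F-F_0$. By Lemma 4.1, $G(u,\mathsf d(v))$ and each of its $u$-derivatives are $O(e^{-\delta v})$, uniformly on a ball of some radius $3\varepsilon$ about $u_*$. We take this ball inside $\mathcal U\cap\{\theta<0\}$.

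A curve $u=u_*+w$ in the ball solves (4.4), tends to $u_*$, and has $\theta(v_0)=\theta_0$ if and only if

$$
\begin{aligned}
w_i(v)&=-\int_v^\infty G_i\,dt,\qquad i\in\{q,\omega,\mu\},\\
w_\theta(v)&=e^{-\kappa_*(v-v_0)}(\theta_0-\theta_*)+\int_{v_0}^ve^{-\kappa_*(v-t)}\Big(G_\theta(t)+\int_t^\infty G_\mu\Big)dt .
\end{aligned}\tag{5.2}
$$

Here $G$ is evaluated along $u$. Regard $w$ as an element of the space $C_b$ of bounded continuous maps $[v_0,\infty)\to X$. The integral terms and their $w$-derivatives are $O(e^{-\delta v})$, with constants independent of $v_0$. For large $v_0$, the right side of (5.2) is therefore a contraction of the closed $2\varepsilon$-ball in $C_b$ into its interior. Let $w$ be the fixed point. The conserved quantity $\mu-m(q,\omega)$ tends to zero, and so it vanishes.

It remains to prove smoothness and decay in all norms. Rotate $u_*$, $\theta_0$ and $\mathsf d$ by $R$. Since (5.1) holds in every $C^j$, the right side of (5.2) is a smooth function of $(R,w)$ with values in the weighted space $e^{-\delta v}C_b$. For each $R$ it contracts the same ball, with fixed point $R^*w$. Hence $R\mapsto R^*w$ is smooth into $C_b$ and, by (5.2), into $e^{-\delta v}C_b$. The same holds for

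$$R^*\dot u=F_0(R^*w)+G(R^*u,R^*\mathsf d).$$

By Lemma 3.3, $w$ and $\dot u$ are smooth on each leaf and decay. Theorem 4.2 gives joint smoothness and the last assertion. ∎

Any solution which settles down to $u_*$ eventually stays in the $\varepsilon$-ball about $u_*$. The theorem therefore describes all such solutions at late times.

## 6 Horizons with prescribed history

A *history* is a smooth path $(q_v,\omega_v)$, $0\le v\le1$, of stable pairs whose area $A(v)$ satisfies $\dot A>0$. The leaves of a dynamical horizon form a history, since $\dot A=-\int_SC\theta>0$. We now prove an approximate converse.

We first solve (2.8)–(2.11) with $\rho>0$, which needs only linear equations on the leaves. We then replace $\rho$ by fast oscillations of the two shears. The replacement of null dust by oscillating shear is known for characteristic data [17]. Here it reduces to averaging for the ordinary differential equation (4.4).

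Call a history *prepared* if, for some $0<\beta<\frac12$, the following hold.

- (P1) The area form of $q_v$ is $A(v)$ times a fixed two-form.
- (P2) The form $A(v)\omega_v$ is independent of $v$ on each of the intervals $[0,\beta]$ and $[1-\beta,1]$.
- (P3) For $\beta\le v\le1-\beta$, the metric $q_v$ has no nonzero Killing field.

Given $\beta$, fix a smooth $\chi:[0,1]\to[0,1]$ with $\chi=0$ on $[0,\beta]$, $\chi=1$ on $[1-\beta,1]$, and $|\chi(v)-v|\le2\beta$.

**Lemma 6.1.** *After pullback by a smooth family of diffeomorphisms of $S$, every history is a limit of prepared histories with the same endpoints. The convergence is uniform in $v$ in each $C^j(S)$.*

**Proof:** Moser's theorem [19] provides diffeomorphisms which achieve (P1). Replacing $\omega_v$ by $A(\chi(v))\,\omega_{\chi(v)}/A(v)$ achieves (P2). This change tends to zero with $\beta$, and stability is an open condition.

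For (P3), fix two points $x_1\ne x_2$. Let $\mathcal J(q)\in\mathbb R^8$ consist of the values of $dK$ and $d\Delta K$ at these points. Let $\Sigma\subset\mathbb R^8$ be the set where the two covectors are linearly dependent at both points. It is a finite union of submanifolds of codimension at least two. A nonzero Killing field annihilates $K$ and $\Delta K$, and it is nonzero on a dense set. Its existence therefore implies $\mathcal J(q)\in\Sigma$.

Choose a smooth $\zeta(v)$ which equals one near $[\beta,1-\beta]$ and vanishes at $v=0,1$. For a small smooth symmetric tensor $\tau$, let $q_{v,\tau}$ be the metric conformal to $q_v+\zeta(v)\tau$ which has the area form of $q_v$.

We claim that $\tau\mapsto\mathcal J(q_{v,\tau})$ has surjective derivative at $0$ when $\zeta(v)=1$. A trace free variation $\tau$ changes $K$ by $\frac12\operatorname{div}\operatorname{div}\tau$. In normal coordinates at $x_i$, an off-diagonal leading term gives $\partial_1\partial_2\tau_{12}$. Variations supported near $x_i$ with leading term of degree three thus change $dK(x_i)$ arbitrarily. Those of degree five leave $dK(x_i)$ fixed and change $d\Delta K(x_i)$ arbitrarily. This proves the claim.

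By compactness, one finite-dimensional space of tensors $\tau$ suffices for all $v\in[\beta,1-\beta]$. For small $\tau$ in this space, $(v,\tau)\mapsto\mathcal J(q_{v,\tau})$ is a submersion. The preimage of $\Sigma$ has codimension at least two, so its projection to the $\tau$-space has measure zero. Any small $\tau$ outside this projection achieves (P3) and preserves (P1), (P2) and the endpoints. ∎

Fix a prepared history and $r\ge2$. We introduce a parameter which moves the last leaf. Let $\mathcal Z$ be the space of pairs $z=(\tau,w)$, where $\tau\in C^{r,\alpha}$ is a symmetric tensor and $w\in C^{r-1,\alpha}$ is a $\mathring q$-coclosed one-form. Let $\mathsf P$ be the Hodge projection onto such forms. It is bounded on Hölder spaces, and its kernel consists of the exact forms.

For small $z$, let $q^z_v$ be the metric conformal to $q_v+\chi(v)\tau$ whose area form is $A(v)/A(1)$ times that of $q_1+\chi(v)\tau$. Put

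$$\omega^z_v=\omega_v+\chi(v)\frac{A(1)}{A(v)}\,w .$$

This path runs from $(q_0,\omega_0)$ to $(q_1+\tau,\omega_1+w)$. For $z=0$ it is the given history.

**Lemma 6.2.** *For each large constant $\Lambda$ and all sufficiently small $z$, there is a solution of (2.8)–(2.11) on $[0,1]$ with stable leaves such that*

$$q=q^z,\qquad d\omega=d\omega^z,\qquad C>0,\qquad \rho>0,\qquad \theta<0 .$$

*Its state $U(v,z)=(q,\omega,\theta,m(q,\omega))\in\mathcal U$, its free data in $D$, and $C,\rho\in C^{r,\alpha}$ depend smoothly on $(v,z)$. The shear $\sigma$ is independent of $\Lambda$, while at $z=0$ we have $\min\rho\to\infty$ as $\Lambda\to\infty$.*

**Proof:** Put $q=q^z$, and define $h,a$ by (2.1). At $z=0$ we have $h=\dot A/A$, so $h>0$ for small $z$. On the two end intervals, $h=\dot A/A$ for all $z$.

Let $\psi$ be the principal eigenfunction of $L$ for $(q,\omega^z)$, and put $Y=\omega^z-d\log\psi$. By (2.7), $Q(q,Y)=\lambda$ is a positive constant on each leaf.

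We next solve (2.4) for $k$ and $b$. Decompose its left side as

$$\eta:=\dot Y+hY+\tfrac12dh=dk_0+\mathsf P\eta,\qquad \langle k_0\rangle=0 .$$

On the end intervals, $d\eta=A^{-1}\partial_v(A\,d\omega^z)=0$ by (P2). Hence $\mathsf P\eta=0$ there.

For the smooth metric $q_v$, the operator $\xi\mapsto\operatorname{div}(\mathcal L_\xi q_v)$ is elliptic and self-adjoint, where $\mathcal L_\xi$ is the Lie derivative. Its kernel consists of the Killing fields. By (P3) it is invertible for $v$ near $[\beta,1-\beta]$. This gives a right inverse $E_v:C^{r-1,\alpha}\to C^{r,\alpha}$ of $\operatorname{div}_{q_v}$ on symmetric tensors. For small $z$,

$$E^z_v=E_v\big(\operatorname{div}_{q^z_v}E_v\big)^{-1}$$

is a right inverse of $\operatorname{div}_{q^z_v}$. Define $k$ and the trace free tensor $b$ by

$$kq-b=(k_0+c)\,q+E^z_v\mathsf P\eta ,$$

where the last term is taken to be zero on the end intervals. Then (2.4) holds for any constant $c=c(v,z)$. Since $h>0$, exactly one value of $c$ makes the integral of the right side of (2.5) vanish. We choose this value.

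The adjoint of $C\mapsto-\operatorname{div}(dC+2CY)$ annihilates the constants. By Lemma 3.1, the kernel of this operator is spanned by a function $C_1>0$ of integral one, and its range consists of the functions of integral zero. Let $C_0$ be the solution of (2.5) with integral zero, and put

$$C=C_0+\Lambda C_1,\qquad \rho=\lambda C-|\sigma|^2,\qquad \sigma=\tfrac12(a+b).$$

For large $\Lambda$, both $C$ and $\rho$ are as large as we please. Define the remaining fields by (2.6). Then $\theta<0$, and Lemma 2.2 gives (2.8)–(2.11).

Every step is smooth in $(v,z)$, with $Y,\omega\in C^{r-1,\alpha}$ and $q,C,\rho,\theta,\kappa,\sigma,\underline\sigma\in C^{r,\alpha}$. Equation (2.11) now shows that $m(q,\omega)$ is also a smooth function of $(v,z)$ with values in $C^{r,\alpha}$. ∎

We now remove $\rho$. Choose linearly independent smooth $\mathring q$-trace free symmetric tensors $e_1,\dots,e_J$, $J\ge2$, with no common zero. Let $(s,\underline s,f,\varkappa)$ be the free data from Lemma 6.2, and put

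$$\varphi=\Big(2\rho\Big/\sum_j|e_j^q|^2\Big)^{1/2}.$$

Define data $\tilde{\mathsf d}(v,t,z)=(\tilde s,\tilde{\underline s},f,\varkappa)$, of period $2\pi$ in $t$, by

$$\tilde s=s+\varphi\sum_{j=1}^Je_j\cos jt,\qquad \tilde{\underline s}=\underline s+\frac\varphi C\sum_{j=1}^Je_j\cos\big((2J+1)jt\big). \tag{6.1}$$

The functions $\cos t$ and $\cos2t$ have no common zero. Hence $\max_S|\sum_je_j\cos jt|$ has a positive lower bound. Since $\varphi$ grows with $\Lambda$ and $s$ does not, we can fix $\Lambda$ such that

$$\tilde s(v,t,z)\not\equiv0\quad\text{for all }v,t\text{ and all small }z. \tag{6.2}$$

**Lemma 6.3.** *There are $\delta,M>0$ such that, for $\|z\|\le\delta$ and small $\epsilon>0$, the solution $u^\epsilon(v,z)$ of*

$$\dot u=F\big(u,\tilde{\mathsf d}(v,v/\epsilon,z)\big),\qquad u(0)=U(0,z),$$

*exists in $\mathcal U$ for $0\le v\le1$ and satisfies*

$$\|u^\epsilon-U\|_X+\|D_z(u^\epsilon-U)\|\le M\epsilon . \tag{6.3}$$

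**Proof:** We first show that

$$\frac1{2\pi}\int_0^{2\pi}F\big(U,\tilde{\mathsf d}(v,t,z)\big)\,dt=\partial_vU. \tag{6.4}$$

Let $\tilde\sigma,\tilde{\underline\sigma},\tilde C$ be the fields computed from $(U,\tilde{\mathsf d})$ in the definition of $F$. The $t$-means of $|\tilde\sigma|^2$ and $|\tilde{\underline\sigma}|^2$ are $|\sigma|^2+\rho$ and $|\underline\sigma|^2+\rho/C^2$. By (2.9), $\tilde C=L^{-1}|\tilde\sigma|^2$ has mean $C$.

The function $\tilde C$ is a trigonometric polynomial of degree at most $2J$. All frequencies of $\tilde{\underline\sigma}$ and $|\tilde{\underline\sigma}|^2$ are multiples of $2J+1$. Consequently

$$\big(\tilde\sigma,\ \tilde C,\ \tilde C\tilde{\underline\sigma},\ \tilde C|\tilde{\underline\sigma}|^2\big)\quad\text{has mean}\quad\big(\sigma,\ C,\ C\underline\sigma,\ C|\underline\sigma|^2+\rho/C\big).$$

For fixed $U,f,\varkappa$, the solution of (4.2) and the field (4.3) are affine in these four quantities. Differentiating $\mu=m(q,\omega)$ along $U$ shows that the pair $(\kappa,\langle\dot\mu\rangle)$ of Lemma 6.2 solves the averaged equation (4.2). Now (6.4) follows from (2.8), (2.10) and (2.11).

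By (6.4), the smooth map

$$V(v,t,z)=\int_0^t\Big(F\big(U,\tilde{\mathsf d}(v,t',z)\big)-\partial_vU\Big)dt'$$

is periodic in $t$. Put $\hat u=U+\epsilon V(v,v/\epsilon,z)$. Then $\hat u(0)=U(0,z)$ and

$$\frac{d\hat u}{dv}-F(\hat u,\tilde{\mathsf d})=F(U,\tilde{\mathsf d})-F(U+\epsilon V,\tilde{\mathsf d})+\epsilon\,\partial_vV. \tag{6.5}$$

The variables $(v,t)$ range over a compact set. Therefore $F,U,V,\tilde{\mathsf d}$ have bounded derivatives up to order two for $\|z\|\le\delta$ and for $u$ in a fixed neighborhood of the curve $U(\cdot,0)$, if $\delta$ is small. Hence (6.5) and its $z$-derivative are $O(\epsilon)$. Gronwall's inequality gives existence on $[0,1]$ and $u^\epsilon-\hat u=O(\epsilon)$. Applied to the equations differentiated in $z$, it gives $D_z(u^\epsilon-\hat u)=O(\epsilon)$. ∎

**Theorem 6.4.** *Let $(q_v,\omega_v)$ be any history, and let $j\in\mathbb N$ and $\varepsilon>0$. There exist a smooth vacuum dynamical horizon on $[0,1]\times S$, with leaves $(q'_v,\omega'_v)$, and a smooth family of diffeomorphisms $\Phi_v$ of $S$ such that*

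$$\|\Phi_v^*q'_v-q_v\|_{C^j}+\|\Phi_v^*d\omega'_v-d\omega_v\|_{C^j}<\varepsilon\qquad\text{for }0\le v\le1 .$$

*Both differences vanish at $v=0$ and at $v=1$.*

**Proof:** By Lemma 6.1 we may assume that the history is prepared, and we then take $\Phi_v=\mathrm{id}$. Choose $r=j+2$. Define the endpoint error

$$\mathcal E(z)=\big(q^\epsilon(1,z)-q_1,\ \mathsf P(\omega^\epsilon(1,z)-\omega_1)\big)\in\mathcal Z .$$

With $U$ in place of $u^\epsilon$, this expression equals $z$. By (6.3), the map $z\mapsto z-\mathcal E(z)$ is $O(\epsilon)$ in $C^1$. For small $\epsilon$ it contracts the ball $\|z\|\le\delta$. Its fixed point $z_\epsilon=O(\epsilon)$ satisfies $\mathcal E(z_\epsilon)=0$.

By Lemma 4.1, $u^\epsilon(\cdot,z_\epsilon)$ solves the vacuum system. Its geometry is the prescribed one at both ends, and is $O(\epsilon)$-close to it in $C^j$ for all $v$. It has $\theta<0$ by (6.3). It has $\sigma\not\equiv0$ and $C>0$ on every leaf by (6.2) and Lemma 3.1.

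It remains to prove smoothness. Rotate the prepared history and the tensors $e_1,\dots,e_J$ by $R$, keeping $\chi$, $\Lambda$ and $\epsilon$ fixed. These inputs are smooth, so each step of the construction depends smoothly on $(R,v,z)$. By equivariance, the resulting map contracts the same ball in $\mathcal Z$, with fixed point $R^*z_\epsilon$. This fixed point therefore depends smoothly on $R$. It follows that all rotated fields of the solution depend smoothly on $(R,v)$. The solution is smooth by Lemma 3.3, and it is a dynamical horizon by Lemma 2.2. ∎

**Corollary 6.5.** *Two smooth stable geometries with areas $A_0$ and $A_1$ are, up to diffeomorphism, the first and last leaves of a vacuum dynamical horizon if and only if $A_0<A_1$.*

**Proof:** Necessity follows from $\dot A>0$. For sufficiency we use the conformal interpolation of Mantoulidis and Schoen [18], extended to include rotation.

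By uniformization we may assume $q_i=e^{2\phi_i}\mathring q$ for $i=0,1$. By (2.7), there are one-forms $Y_i$ with $dY_i=d\omega_i$ and $Q(q_i,Y_i)>0$. The expression

$$e^{2\phi}Q(e^{2\phi}\mathring q,Y)=1-\Delta_{\mathring q}\phi+\operatorname{div}_{\mathring q}Y-|Y|^2_{\mathring q}$$

is concave in $(\phi,Y)$, and it is unchanged when a constant is added to $\phi$. Interpolate $(\phi_i,Y_i)$ linearly, and add constants to $\phi$ so that the area is $(1-v)A_0+vA_1$. The result is a history, and Theorem 6.4 applies. ∎

## 7 Conclusions and outlook

A vacuum dynamical horizon is determined by one stable leaf, its ingoing expansion, and the five free functions (4.1). The marginally trapped foliation of a dynamical horizon is unique [4]. The only remaining redundancy is therefore the choice of the parameter $v$ and of coordinates on one leaf.

Theorem 6.4 shows that stability and growth of the area are the only restrictions on the history of the leaf geometry, up to errors which are uniformly small in $v$. The approximation does not control $v$-derivatives, since the shears (6.1) oscillate.

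Our results concern the constraints on $H$, and some questions about the surrounding spacetime remain open. Solutions of (4.4) pass smoothly through leaves with $s\equiv0$, where $C=0$ and the tube becomes null. We do not claim that a regular spacetime exists across such leaves. Likewise, Theorem 5.1 gives convergence of the horizon data, but not of the spacetime metric near the horizon. It would be interesting to know which free data keep the transversal curvature bounded as $C\to0$, and which of the resulting horizons have an asymptotically flat exterior.
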